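# A short proof of the classification of order automorphisms of effect algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the description of the order automorphisms of the operator interval $[0,I]$. One argument covers real and complex Hilbert spaces of every dimension at least two. An automorphism that fixes $\frac12 I$ preserves the relation "the line $Q$ is closer to $P$ than the line $R$ is". Cutting a right angle into equal parts then shows that it preserves all angles. No projective geometry, linearity theorem for cones, or separate two-dimensional argument is needed.

## 1. Introduction

Let $H$ be a real or complex Hilbert space with $\dim H\ge2$, not necessarily separable. Let $E=[0,I]$ be the set of *effects*, the self-adjoint operators $X$ with $0\le X\le I$. An *order automorphism* is a bijection $\phi:E\to E$ such that $X\le Y\iff\phi(X)\le\phi(Y)$.

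Let $G$ be the group of bounded bijections $H\to H$ that are linear or, in the complex case, conjugate-linear. The adjoint of a conjugate-linear $T$ is defined by $\langle Tx,y\rangle=\overline{\langle x,T^*y\rangle}$.

**Theorem.** *The order automorphisms of $E$ are exactly the maps*
$$\phi_T(X)=T\bigl(X(T^*T-I)+I\bigr)^{-1}XT^*,\qquad T\in G.$$
*Moreover, $\phi_T=\phi_S$ if and only if $T=cS$ for a scalar $c$ with $|c|=1$.*

This is the main result of Šemrl [18, Theorems 3.1, 4.1 and 4.2]. Our contribution is the proof.

### Earlier proofs

In the complex case, Molnár [11] determined the automorphisms that fix $\frac12I$, and Šemrl [16, 17] determined all of them. The formula above is due to Mori and Šemrl [14, Theorem 7.3], who derived it using infinite-dimensional holomorphy. The simplest proofs known to us follow one of two routes.

*Reduction to the positive cone.* Drnovšek [4] gave a short argument in the complex case, using the substitution $Z=X^{-1}-I$. It quotes the invariance of the set of invertible effects from [17]. It also quotes Molnár's classification of the order automorphisms of the positive cone [10], which is where the main work lies. Roelands and Wortel [15] extended this route to atomic JBW-algebras, which include the real case. A complete proof on this route must show that order automorphisms of the cone are linear (see [8, 9, 10]) and then classify the linear ones.

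*Reduction to orthogonality.* Šemrl [18] shows that an automorphism fixing $\frac12I$ preserves orthogonality of rank-one projections. He then applies Uhlhorn's theorem, a consequence of the fundamental theorem of projective geometry. That theorem fails in dimension two, so this case requires a second, longer argument, with several matrix lemmas and an induction. Mori's proof for von Neumann algebras [13] splits in the same way, with Dye's theorem in place of Uhlhorn's. The recent work on order embeddings [19] also treats dimension two separately.

### What is new

We show directly that an automorphism fixing $\frac12I$ preserves *all* angles between lines (Lemma 2 and Proposition 4). The same step determines the automorphism on the multiples of rank-one projections. It uses the triangle inequality and a single pair of orthogonal vectors, so it applies equally in every dimension $\ge2$.

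This step replaces the linearity theorem on the first route. On the second route it replaces the analysis of rank-two effects, the projective geometry, and the whole two-dimensional argument. What remains is Wigner's theorem, whose short proof we include.

We assume only textbook facts:

- the Cauchy–Schwarz inequality and the existence of positive square roots;
- the uniform boundedness and bounded inverse theorems;
- $I+AB$ is invertible if and only if $I+BA$ is;
- inversion is norm continuous and reverses the order of positive invertible operators.

### Borrowed ideas

Everything else that we use is proved below, but several ingredients are known. Section 2 uses Drnovšek's substitution. The strength function and its basic properties are due to Busch and Gudder [2], and their use for order automorphisms is standard [11, 12, 18]. The normalization at $\frac12I$ and the passage to $X\mapsto I-\phi(I-X)$ are as in [18], where a strength computation like our (7) is used after Uhlhorn's theorem has been applied. Suprema like the one in Proposition 4 are used to detect orthogonality in [5, 13]. The proof of Wigner's theorem uses Bargmann's choice of phases [1]. Lemma 2 is an instance of a principle familiar in ordinal embedding, that maps preserving comparisons of distances tend to be similarities; compare [3, 6, 7].

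**Notation.** Inner products are linear in the first variable. We write $\mathcal P$ for the set of rank-one orthogonal projections, and $P_x$ for the projection onto the line spanned by $x\ne0$.

## 2. The maps $\phi_T$

Let $T\in G$, and choose $\delta\in(0,1]$ with $T^*T\ge\delta I$. For $X\in E$,
$$I+X^{1/2}(T^*T-I)X^{1/2}\ \ge\ I-(1-\delta)X\ \ge\ \delta I .$$
Hence $I+X(T^*T-I)$ is invertible. So $\phi_T$ is defined and norm continuous on $E$.

The invertible effects are the operators $(I+Z)^{-1}$ with $Z\ge0$, and
$$\phi_T\bigl((I+Z)^{-1}\bigr)=T(T^*T+Z)^{-1}T^*=\bigl(I+(T^*)^{-1}ZT^{-1}\bigr)^{-1}.\tag{1}$$
Thus, on invertible effects, $\phi_T$ takes values in $E$, preserves $\le$, and satisfies $\phi_S\circ\phi_T=\phi_{ST}$. These three properties extend to all of $E$ when we approximate $X$ by $(1-\varepsilon)X+\varepsilon I$. Since $\phi_I$ is the identity, $\phi_T$ is an order automorphism with inverse $\phi_{T^{-1}}$.

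For uniqueness, put $R=TS^{-1}$. By (1) and continuity, $\phi_T=\phi_S$ if and only if $R^*ZR=Z$ for all $Z\ge0$. This holds if $R=cI$ with $|c|=1$.

Conversely, suppose it holds. Taking $Z=I$ gives $R^*=R^{-1}$. Taking $Z=P_x$ then gives $Rx=c_xx$ with $|c_x|=1$. For independent $x,y$, additivity gives $c_x=c_{x+y}=c_y$. Two dependent nonzero vectors can both be compared with a third vector independent of them. So $R=cI$ with $|c|=1$.

It remains to show that every order automorphism is some $\phi_T$.

## 3. Rank-one effects

The *strength* of $A\in E$ along $P\in\mathcal P$ is
$$s_A(P)=\max\{t\in[0,1]:tP\le A\}.$$
For a unit vector $x$, the inequality $tP_x\le A$ means that
$$t\,|\langle z,x\rangle|^2\le\langle Az,z\rangle\qquad\text{for all }z\in H.\tag{2}$$

**Lemma 1.** *Let $A,B\in E$.*

(a) *If $s_A=s_B$, then $A=B$.*

(b) *$A$ is invertible if and only if $s_A(P)>0$ for all $P\in\mathcal P$. In that case $s_A(P_x)=1/\langle A^{-1}x,x\rangle$ for every unit vector $x$.*

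(c) *The interval $[0,A]$ is totally ordered if and only if $A=tP$ for some $t\in[0,1]$ and $P\in\mathcal P$. Moreover, $[0,tP]=\{rP:0\le r\le t\}$.*

*Proof.* (a) Suppose $\langle Az,z\rangle>0$. By Cauchy–Schwarz for the form $\langle A\,\cdot,\cdot\rangle$, the rank-one operator
$$Rw=\frac{\langle w,Az\rangle}{\langle Az,z\rangle}\,Az$$
satisfies $0\le R\le A$. Hence $R\le B$, and $\langle Az,z\rangle=\langle Rz,z\rangle\le\langle Bz,z\rangle$. Thus $A\le B$, and by symmetry $A=B$.

(b) If $A$ is invertible, the substitution $z=A^{-1/2}w$ shows that (2) is equivalent to $t\|A^{-1/2}x\|^2\le1$. This gives the formula.

Conversely, suppose all strengths are positive. By (2), every functional $\langle\cdot,x\rangle$ is bounded on the set $\{z:\langle Az,z\rangle\le1\}$. By uniform boundedness, this set lies in a ball of some radius $M$ about $0$. By homogeneity $A\ge M^{-2}I$, so $A$ is invertible.

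(c) An effect below $tP$ is self-adjoint and vanishes on $\ker P$, so it is a multiple of $P$. This describes $[0,tP]$. It also shows that nonzero effects $rP$ and $tQ$ with $P\ne Q$ in $\mathcal P$ are incomparable. So if $[0,A]$ is totally ordered, then $s_A$ vanishes outside a single point $P$, and $A=s_A(P)P$ by (a). ∎

Let $\phi$ be an order automorphism. By (c), it permutes the effects of the form $tP$. It therefore permutes the maximal ones among them, which are the elements of $\mathcal P$. Write $P'=\phi(P)$.

Since $\phi$ maps $[0,P]$ onto $[0,P']$, there is an increasing bijection $f_P$ of $[0,1]$ with $\phi(tP)=f_P(t)P'$. From $tP\le A\iff f_P(t)P'\le\phi(A)$ we get
$$s_{\phi(A)}(P')=f_P\bigl(s_A(P)\bigr)\qquad(A\in E,\ P\in\mathcal P).\tag{3}$$
The strength of $tI$ is constantly $t$. So (3) and Lemma 1(a) give
$$\phi(tI)=tI\iff f_P(t)=t\ \text{ for all }P\in\mathcal P.\tag{4}$$

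## 4. Angles

For unit vectors $x,y$, define the angle
$$d(P_x,P_y)=\arccos|\langle x,y\rangle|\in[0,\pi/2].$$
It satisfies the triangle inequality. Indeed, let $x,y,z$ be unit vectors, and put $a=d(P_x,P_y)$ and $b=d(P_y,P_z)$. Splitting $x$ and $z$ into components parallel and orthogonal to $y$ gives
$$|\langle x,z\rangle|\ge\cos a\cos b-\sin a\sin b=\cos(a+b).$$

**Lemma 2.** *Let $P\mapsto P'$ be a bijection of $\mathcal P$. Suppose that for each $P$ there is an increasing bijection $g_P$ of $[0,\pi/2]$ such that*
$$d(P',Q')=g_P\bigl(d(P,Q)\bigr)\qquad\text{for all }Q\in\mathcal P.$$
*Then every $g_P$ is the identity.*

*Proof.* Fix $P$, and choose orthonormal vectors $x,y$ with $P=P_x$. Let $n\ge1$ and $\theta=\pi/(2n)$. For $0\le k\le n$, let $Q_k$ be the projection onto the line spanned by $\cos(k\theta)x+\sin(k\theta)y$. Then $Q_0=P$ and $d(Q_j,Q_k)=|j-k|\theta$.

For $0<k<n$,
$$d(Q_{k-1}',Q_k')=g_{Q_k}(\theta)=d(Q_k',Q_{k+1}').$$
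So every step of the chain $Q_0',\dots,Q_n'$ has the same length as the first, namely $g_P(\theta)$. By the triangle inequality, $g=g_P$ satisfies
$$g(k\theta)\le k\,g(\theta)\qquad(0\le k\le n).\tag{5}$$
The inverse bijection satisfies the hypothesis of the lemma too, with the function $g_P^{-1}$ at the point $P'$. Hence (5) also holds for $g=g_P^{-1}$.

Since $g(\pi/2)=\pi/2$, the case $k=n$ gives $g(\theta)\ge\theta$ for both functions. They are increasing and mutually inverse, so both fix $\theta$. Now (5) gives $g(k\theta)\le k\theta$ for both, so both fix $k\theta$. Thus the increasing function $g_P$ fixes every rational multiple of $\pi/2$ in its domain, and it is the identity. ∎

**Lemma 3 (Wigner's theorem).** *If a bijection $P\mapsto P'$ of $\mathcal P$ preserves $d$, then there is $U\in G$ with $U^*U=I$ and $P'=UPU^*$ for all $P\in\mathcal P$.*

*Proof.* Call $x'$ a *lift* of $x\in H$ if $\|x'\|=\|x\|$ and, when $x\neq0$, $P_{x'}=(P_x)'$. Lifts exist and are unique up to a scalar of modulus one. Any lifts satisfy $|\langle x',y'\rangle|=|\langle x,y\rangle|$.

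Fix a unit vector $e$ and a lift $e'$. For $x\perp e$, each lift of $e+x$ has inner product of modulus one with $e'$. So exactly one of these lifts has the form $e'+Vx$ with $Vx\perp e'$. This defines a map $V$ on $e^\perp$, and $\|Vx\|=\|x\|$.

Any lift $x'$ of $x$ is orthogonal to $e'$, so
$$|\langle Vx,x'\rangle|=|\langle e'+Vx,x'\rangle|=|\langle e+x,x\rangle|=\|x\|^2 .$$
By the equality case of Cauchy–Schwarz, $Vx$ is itself a lift of $x$. Hence, for $x,y\perp e$,
$$|\langle Vx,Vy\rangle|=|\langle x,y\rangle|\qquad\text{and}\qquad|1+\langle Vx,Vy\rangle|=|1+\langle x,y\rangle| .$$
Squaring and subtracting gives
$$\operatorname{Re}\langle Vx,Vy\rangle=\operatorname{Re}\langle x,y\rangle.\tag{6}$$
For real $t$, expanding with (6) gives $\|V(x+ty)-Vx-tVy\|^2=0$. So $V$ is real-linear.

In the complex case, $V(ix)$ and $Vx$ are both lifts of $x$, and $\operatorname{Re}\langle V(ix),Vx\rangle=0$ by (6). Hence $V(ix)=\pm iVx$. The two signs define two real subspaces whose union is $e^\perp$, so one of them is all of $e^\perp$. Thus $V$ is linear or conjugate-linear.

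Extend $V$ to an isometry $U:H\to H$ of the same type by setting $Ue=e'$. Every line is spanned by a vector $x$ or $e+x$ with $x\perp e$, so $P_{Uz}=(P_z)'$ for all $z\ne0$. Since $P\mapsto P'$ is onto, $U$ is onto. Finally, $UP_zU^*=P_{Uz}=(P_z)'$. ∎

## 5. Every order automorphism is some $\phi_T$

If $\phi$ is an order automorphism, then so is $\tilde\phi(X)=I-\phi(I-X)$.

**Proposition 4.** *If an order automorphism $\phi$ fixes $\frac12I$, then $\phi=\phi_U$ for some $U\in G$ with $U^*U=I$. That is, $\phi(X)=UXU^*$ for all $X\in E$.*

*Proof.* We use the notation $P'$ and $f_P$ of Section 3.

For $Q\in\mathcal P$, the operator $A_Q=\frac12(I+Q)$ is the least effect above both $Q$ and $\frac12I$. It is clearly above both. If $Q\le A\le I$, then $0\le I-A\le I-Q$, so $A$ is the identity on the range of $Q$ and leaves $\ker Q$ invariant. If also $A\ge\frac12I$, it follows that $A\ge Q+\frac12(I-Q)=A_Q$. Consequently
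$$\phi(A_Q)=A_{Q'}.$$

Since $A_Q^{-1}=2I-Q$, Lemma 1(b) gives
$$s_{A_Q}(P)=h\bigl(d(P,Q)\bigr),\qquad\text{where }h(\theta)=\frac1{2-\cos^2\theta}.\tag{7}$$
So (3), with $A=A_Q$, reads
$$h\bigl(d(P',Q')\bigr)=f_P\bigl(h(d(P,Q))\bigr).$$
The function $h$ is a decreasing bijection of $[0,\pi/2]$ onto $[\frac12,1]$. By (4), $f_P$ fixes $\frac12$, so it maps $[\frac12,1]$ onto itself. Lemma 2 therefore applies with $g_P=h^{-1}\circ f_P\circ h$. It shows that $P\mapsto P'$ preserves $d$, and that $f_P(t)=t$ for all $P$ and all $t\in[\frac12,1]$.

By (4), we have proved that *every* order automorphism fixing $\frac12I$ fixes $tI$ for $t\in[\frac12,1]$. Applying this to $\tilde\phi$ shows that $\phi$ also fixes $tI$ for $t\in[0,\frac12]$. By (4) again, every $f_P$ is the identity.

Lemma 3 now gives $U$ with $\phi(tP)=tUPU^*=\phi_U(tP)$ for all $t\in[0,1]$ and $P\in\mathcal P$. The automorphism $\phi_U^{-1}\circ\phi$ fixes every $tP$, so it leaves the strength function of every effect unchanged. By Lemma 1(a), it is the identity. ∎

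*End of the proof of the Theorem.* Let $\phi$ be any order automorphism, and put $B=\phi(\frac12I)$. By (3) and Lemma 1(b), order automorphisms send invertible effects to invertible effects. Hence both $B$ and $I-B=\tilde\phi(\frac12I)$ are invertible.

It follows that $Z=B^{-1}-I$ is positive and invertible. Put $S=Z^{1/2}\in G$. Formula (1) gives $\phi_S(B)=\frac12I$, so $\phi_S\circ\phi$ fixes $\frac12I$. By Proposition 4, $\phi_S\circ\phi=\phi_U$ for some $U\in G$. Therefore $\phi=\phi_T$ with
$$T=S^{-1}U=\bigl(\phi(\tfrac12I)^{-1}-I\bigr)^{-1/2}\,U .$$
Together with Section 2, this proves the Theorem. ∎

## References

1. V. Bargmann, Note on Wigner's theorem on symmetry operations, *J. Math. Phys.* 5 (1964), 862–868.
2. P. Busch and S. P. Gudder, Effects as functions on projective Hilbert space, *Lett. Math. Phys.* 47 (1999), 329–337.
3. E. Coda and E. Arias-Castro, Theoretical foundations of ordinal spherical multidimensional scaling, arXiv:2609.07852.
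4. R. Drnovšek, On order automorphisms of the effect algebra, *Acta Sci. Math. (Szeged)* 84 (2018), 431–437.
5. Y. El Khatiri, Order isomorphisms in $C^*$-algebras, arXiv:2601.14873.
6. M. Kleindessner and U. von Luxburg, Uniqueness of ordinal embedding, *Proceedings of the 27th Conference on Learning Theory*, 2014.
7. T. Le Gouic, Recovering metric from full ordinal information, arXiv:1506.03762.
8. B. Lemmens, O. van Gaans and H. van Imhoff, On the linearity of order-isomorphisms, arXiv:1904.06393.
9. H. van Imhoff and M. Roelands, Order isomorphisms between cones of JB-algebras, *Studia Math.* 254 (2020), 179–198.
10. L. Molnár, Order-automorphisms of the set of bounded observables, *J. Math. Phys.* 42 (2001), 5904–5909.
11. L. Molnár, Preservers on Hilbert space effects, *Linear Algebra Appl.* 370 (2003), 287–300.
12. L. Molnár and Z. Páles, ⊥-order automorphisms of Hilbert space effect algebras: the two-dimensional case, *J. Math. Phys.* 42 (2001), 1907–1912.
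13. M. Mori, Order isomorphisms of operator intervals in von Neumann algebras, arXiv:1811.01647.
14. M. Mori and P. Šemrl, Loewner's theorem for maps on operator domains, *Canad. J. Math.* 75 (2023), 912–944.
15. M. Roelands and M. Wortel, Order isomorphisms on order intervals of atomic JBW-algebras, *Integral Equations Operator Theory* 92 (2020), Paper No. 33.
16. P. Šemrl, Comparability preserving maps on Hilbert space effect algebras, *Comm. Math. Phys.* 313 (2012), 375–384.
17. P. Šemrl, Order isomorphisms of operator intervals, *Integral Equations Operator Theory* 89 (2017), 1–42.
18. P. Šemrl, Order automorphisms of effect algebras, arXiv:2602.20888.
19. P. Šemrl, Order embeddings of real matrix domains, arXiv:2606.20126.
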